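\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\OMIN}{OMIN}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\uo}{\mathbin{\underline{\otimes}}}
\newcommand{\oo}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Entanglement annihilation]{Entanglement annihilation and the commuting tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to show that a positive map between finite
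dimensional cones can annihilate entanglement in all of its tensor
powers without being entanglement breaking. This settles a problem of
Aubrun and M\"uller-Hermes: not all cones are resilient. The maps come
from states on the commuting tensor product of two minimal operator
systems. For cones over normed spaces we characterize the central
entanglement annihilating maps up to a factor of $4$. We deduce that
resilience fails whenever the space is at Banach--Mazur distance more
than $4$ from a Euclidean space. We also show that a polyhedral cone
has only resilient tensor powers precisely when it is simplicial. As an
application, every no-signalling box with $n$ binary measurements per
party becomes local at visibility $1/(4\sqrt n)$, whatever the number
of parties, and this is optimal up to the constant.
\end{abstract}

\maketitle

\section{Introduction}

A finite family of convex cones has a smallest and a largest tensor
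product, and the elements of the largest that lie outside the smallest
are called entangled. By the solution of Barker's conjecture
\cite{ALPP}, such elements exist as soon as two of the cones are not
simplicial. There is an obvious way to remove entanglement: apply to
each factor a map that performs a measurement and then prepares a state
depending on the outcome. Such maps are called entanglement breaking. A
map is called entanglement annihilating if each of its tensor powers
sends the largest tensor product into the smallest. The question is
whether the obvious examples are the only ones.

For quantum channels this question goes back to Morav\v{c}\'ikov\'a and
Ziman \cite{MZ}. M\"uller-Hermes, Reeb and Wolf \cite{MRW} showed that a
quantum counterexample would yield bound entangled states with
non-positive partial transpose. Aubrun and M\"uller-Hermes \cite{AM1}
posed the problem for arbitrary cones. They call a pair of cones
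resilient if every entanglement annihilating map between them is
entanglement breaking, and they ask whether all pairs are resilient.
They proved that a pair is resilient when one of its members is a
Lorentz cone.

The most natural candidates for a counterexample are the central maps
$1\oplus\varphi$ between cones over normed spaces. Such a map is
entanglement breaking exactly when the nuclear norm of $\varphi$ is at
most one. By \cite{AM2,AM3}, it can be entanglement annihilating only if
the $2$-dominated norm $\gamma_2^*(\varphi)$ is at most one. La Piana and
M\"uller-Hermes \cite{LM} showed that this last condition characterizes
the central maps that break entanglement with Lorentz cones. The
difficulty in the converse direction is that an element of a $k$-fold
tensor product has one component for each subset of the $k$ factors.
Norm estimates control these components separately, and adding them
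loses a factor exponential in $k$. To our knowledge, no entanglement
annihilating map other than the entanglement breaking ones was known,
for any pair of cones.

Our approach rests on the tensor theory of operator systems of Kavruk,
Paulsen, Todorov and Tomforde \cite{KPTT}. They showed that the minimal
tensor product of minimal operator systems recovers the largest tensor
product of the underlying cones. They also introduced the commuting
tensor product, which is defined by pairs of completely positive maps
with commuting ranges. In Section 3 we combine the two. We use the
minimal product among the $k$ factors, and the commuting product between
the input and the output of the map. Every state on the commuting
product then gives an entanglement annihilating map, and this map is
entanglement breaking only if the state is positive on the minimal
product.

In Section 4 we construct such states from the left and right free
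semicircular systems. We obtain that $1\oplus\varphi$ is entanglement
annihilating whenever $\gamma_2^*(\varphi)\le 1/4$, so the known necessary
condition is sufficient up to a universal constant.

Section 5 contains the solution of the problem. The cone over a normed
space is not resilient if the space is at distance more than $4$ from a
Euclidean space. The cone over the $17$-dimensional cube is an explicit
example. We also determine, up to a factor of $4$, the amount of local
noise that makes all no-signalling boxes with binary outputs local.

In Section 6 we pass to cones without symmetry. A cone that violates
Tsirelson's bound by a factor greater than $4$ is not resilient, and any
violation at all destroys resilience in high tensor powers. This applies
to every non-simplicial polyhedral cone.

We do not settle the problem for the cones of positive semidefinite
matrices. In Section 7 we prove that on these cones our method yields
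only entanglement breaking maps, although it does show that cones of
separable operators can fail to be resilient.

\section{Preliminaries}

In this section we fix our notation for cones, operator systems and
operator ideal norms, and collect the known results that we need.

A {\bf cone} is a closed convex cone $C$ with non-empty interior in a
finite dimensional real vector space $V$, such that $C\cap(-C)=\{0\}$.
Its dual cone is denoted by $C^*\subseteq V^*$. A cone is {\bf simplicial}
if it is generated by a basis, and {\bf polyhedral} if it is finitely
generated. Given cones $C\subseteq V$ and $D\subseteq W$, a linear map
$P:V\to W$ is {\bf positive} if $P(C)\subseteq D$; we then write
$P:C\to D$. A cone $C_0$ is a {\bf retract} of $C$ if there are positive
maps $\alpha:C_0\to C$ and $\beta:C\to C_0$ with $\beta\alpha=\id$.

For cones $C_l\subseteq V_l$, let $C_1\uo\cdots\uo C_k$ be the convex
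hull of the tensors $v_1\otimes\cdots\otimes v_k$ with $v_l\in C_l$, and
let
$$C_1\oo\cdots\oo C_k=(C_1^*\uo\cdots\uo C_k^*)^*.$$
These are cones, the first is contained in the second, and both
operations are associative. They are usually called the minimal and the
maximal tensor product. We reserve the symbol $\otimes_{\min}$ for
operator systems, where it corresponds to the larger cone.

\begin{definition}
A positive map $P:C\to D$ is \emph{entanglement breaking} if
$P(v)=\sum_i h_i(v)w_i$ for finitely many $h_i\in C^*$ and $w_i\in D$. It
is \emph{entanglement annihilating} if
$$P^{\otimes k}(C^{\oo k})\subseteq D^{\uo k}\qquad\text{for every }k\in\bb N.$$
The pair $(C,D)$ is \emph{resilient} if every entanglement annihilating
map from $C$ to $D$ is entanglement breaking. The cone $C$ is
\emph{resilient} if $(C,C)$ is.
\end{definition}

In \cite{AM1} the maps of the second kind are called max-entanglement
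annihilating.

\begin{lemma}\label{l_basic}
\begin{itemize}
\item[(i)] Entanglement breaking maps are entanglement annihilating.
Both classes are closed under adjoints, and under composition with
positive maps on either side.
\item[(ii)] If $P:C\to C$ is entanglement breaking, then $\Tr P\ge0$.
\item[(iii)] Simplicial cones are resilient. Duals and retracts of
resilient cones are resilient.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions, since tensor products of positive
maps are positive for both $\uo$ and $\oo$. For (ii), note that
$\Tr P=\sum_i h_i(w_i)$.

The identity map of a simplicial cone is entanglement breaking, so the
first two assertions in (iii) follow from (i). Let $C_0$ be a retract of
a resilient cone $C$, and let $P:C_0\to C_0$ be entanglement
annihilating. Then $\alpha P\beta$ is entanglement annihilating, hence
entanglement breaking, and therefore so is
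$P=\beta(\alpha P\beta)\alpha$.
\end{proof}

Let $C\subseteq V$ be a cone, fix an interior point $e$ of $C$, and set
$K=\{h\in C^*:h(e)=1\}$. The {\bf minimal operator system} $\OMIN(C)$ of
\cite{PTT} is the complexification of $V$, viewed as a space of
continuous functions on $K$. A hermitian element of $M_p(\OMIN(C))$ has
the form $\sum_i A_i\otimes v_i$, with $A_i\in M_p$ hermitian and
$v_i\in V$. It is positive if and only if
\begin{equation}\label{e_omin}
\sum_i h(v_i)A_i\ge0\qquad\text{for all }h\in C^*.
\end{equation}
Thus the matrix cones do not depend on $e$, and a positive map $C\to D$
is completely positive from $\OMIN(C)$ to $\OMIN(D)$. Real linear maps
are extended to complexifications without change of notation.

The {\bf minimal tensor product} $\cl S\otimes_{\min}\cl T$ of two
operator systems is the spatial one \cite[Theorem 4.4]{KPTT}. By
\cite[Proposition 4.11]{KPTT},
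\begin{equation}\label{e_min}
\OMIN(C)\otimes_{\min}\OMIN(D)=\OMIN(C\oo D).
\end{equation}
In the {\bf commuting tensor product} $\cl S\otimes_{\rm c}\cl T$, a matrix
is positive if its image under $x\otimes y\mapsto\Phi(x)\Psi(y)$ is
positive whenever $\Phi:\cl S\to\cl B(H)$ and $\Psi:\cl T\to\cl B(H)$ are
completely positive maps with commuting ranges. By
\cite[Corollary 6.5]{KPTT}, the positive functionals on
$\cl S\otimes_{\rm c}\cl T$ are exactly the maps
$x\otimes y\mapsto\langle\Phi(x)\Psi(y)\xi,\xi\rangle$, where $(\Phi,\Psi)$
is such a pair and $\xi\in H$.

The letters $X$ and $Y$ denote finite dimensional real normed spaces.
The {\bf cone over $X$} is
$$C_X=\{(t,x)\in\bb R\oplus X:\|x\|\le t\}.$$
We put $e=(1,0)$ and identify $C_X^*$ with $C_{X^*}$. When $X$ is
Euclidean, $C_X$ is a {\bf Lorentz cone}. For a linear map
$\varphi:X\to Y$, the {\bf central map} $1\oplus\varphi$ sends $(t,x)$ to
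$(t,\varphi x)$. It is positive if and only if $\|\varphi\|\le1$.

For $\psi:Y\to X$, let $\gamma_2(\psi)$ be the infimum of
$\|\psi_1\|\|\psi_2\|$ over all factorizations $\psi=\psi_1\psi_2$ through a
Euclidean space. The infimum is attained, $\gamma_2$ is a norm, and
$d(X)=\gamma_2(\id_X)$ is the Banach--Mazur distance from $X$ to the
Euclidean space of the same dimension. The {\bf nuclear norm} and the
{\bf $2$-dominated norm} of $\varphi:X\to Y$ are
$$\|\varphi\|_N=\max_{\|\psi\|\le1}|\Tr(\psi\varphi)|,\qquad
\gamma_2^*(\varphi)=\max_{\gamma_2(\psi)\le1}|\Tr(\psi\varphi)|.$$
For a linear map $a$ from $X$ to a Euclidean space, we write
$\pi_2(a)\le1$ if there is a probability measure $\mu$ on the unit ball
of $X^*$ such that
\begin{equation}\label{e_pietsch}
\|ax\|^2\le\int x^*(x)^2\,d\mu(x^*),\qquad x\in X.
\end{equation}
By Pietsch's theorem, this says that the $2$-summing norm of $a$ is at
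most one. The following result is due to Kwapie\'n \cite{Kw}; see also
\cite[Chapter 9]{DJT}.

\begin{theorem}[Kwapie\'n]\label{t_kw}
A linear map $\varphi:X\to Y$ satisfies $\gamma_2^*(\varphi)\le1$ if and only
if there are a Euclidean space $E$ and linear maps $a:X\to E$ and
$b:Y^*\to E$ with $\pi_2(a)\le1$, $\pi_2(b)\le1$ and
$y^*(\varphi x)=\langle ax,by^*\rangle$ for all $x\in X$, $y^*\in Y^*$.
\end{theorem}

The next fact is well known (see \cite{AM1}).

\begin{lemma}\label{l_nuc}
The map $1\oplus\varphi$ is entanglement breaking if and only if
$\|\varphi\|_N\le1$.
\end{lemma}

\begin{proof}
If $\|\varphi\|_N\le1$, then $\varphi$ is a convex combination of maps
$\varphi_0=x^*(\cdot)y$ with $\|x^*\|\le1$ and $\|y\|\le1$. For each of
these,
$$(1\oplus\varphi_0)(t,x)=\tfrac12(t+x^*(x))(1,y)+\tfrac12(t-x^*(x))(1,-y).$$
Conversely, suppose that $1\oplus\varphi$ is entanglement breaking and that
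$\|\psi\|\le1$. Lemma \ref{l_basic}, applied to
$(1\oplus\pm\psi)(1\oplus\varphi)$, gives $1\pm\Tr(\psi\varphi)\ge0$.
\end{proof}

\section{Maps of commuting type}

In this section we single out a class of positive maps that is stable
under tensor products, even when the domains are combined with $\oo$ and
the ranges with $\uo$.

Let $C\subseteq V$ and $D\subseteq W$ be cones. To a linear map
$P:V\to W$ we associate the functional $\omega_P$ on $V\otimes W^*$ given
by $\omega_P(v\otimes h)=h(Pv)$. The map $P$ is entanglement breaking if
and only if $\omega_P\in C^*\uo D$. By (\ref{e_min}), this means that
$\omega_P$ is positive on $\OMIN(C)\otimes_{\min}\OMIN(D^*)$. We weaken
this condition as follows.

\begin{definition}
The map $P$ is \emph{of commuting type} from $C$ to $D$ if $\omega_P$ is
positive on $\OMIN(C)\otimes_{\rm c}\OMIN(D^*)$. Equivalently, there are a
Hilbert space $H$, a vector $\xi\in H$, and completely positive maps
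$\Phi:\OMIN(C)\to\cl B(H)$ and $\Psi:\OMIN(D^*)\to\cl B(H)$ with commuting
ranges, such that
\begin{equation}\label{e_rep}
h(Pv)=\langle\Phi(v)\Psi(h)\xi,\xi\rangle,\qquad v\in V,\ h\in W^*.
\end{equation}
\end{definition}

Only the second formulation will be used in the proofs.

\begin{lemma}\label{l_pos}
A map of commuting type is positive, and its adjoint is of commuting
type.
\end{lemma}

\begin{proof}
If $v\in C$ and $h\in D^*$, then $\Phi(v)$ and $\Psi(h)$ are commuting
positive operators. Hence $h(Pv)\ge0$, and so $Pv\in D^{**}=D$. For the
adjoint, exchange $\Phi$ and $\Psi$.
\end{proof}

\begin{lemma}\label{l_tens}
Let $\Phi_l:\OMIN(C_l)\to\cl B(H_l)$ be completely positive for
$l=1,\dots,k$. Then
$$\Phi_1\otimes\cdots\otimes\Phi_k:\OMIN(C_1\oo\cdots\oo C_k)\to
\cl B(H_1\otimes\cdots\otimes H_k)$$
is completely positive.
\end{lemma}

\begin{proof}
This is (\ref{e_min}) together with the functoriality of
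$\otimes_{\min}$; here is the argument in full. Write
$\OMIN(C_l)\subseteq C(K_l)$ as in Section 2. By Arveson's extension
theorem, $\Phi_l$ extends to a completely positive map on $C(K_l)$. The
tensor product of these extensions is completely positive on the spatial
tensor product $C(K_1\times\cdots\times K_k)$.

If $h_l\in K_l$ for each $l$, then $h_1\otimes\cdots\otimes h_k$ lies in
the dual of $C_1\oo\cdots\oo C_k$. By (\ref{e_omin}), a positive element of
$M_p(\OMIN(C_1\oo\cdots\oo C_k))$ is therefore a positive $M_p$-valued
function on $K_1\times\cdots\times K_k$. Its image is thus positive.
\end{proof}

\begin{theorem}\label{t_comm}
Let $P_l$ be of commuting type from $C_l$ to $D_l$ for $l=1,\dots,k$. Then
$P_1\otimes\cdots\otimes P_k$ is of commuting type from
$C_1\oo\cdots\oo C_k$ to $D_1\uo\cdots\uo D_k$. In particular, every map of
commuting type is entanglement annihilating.
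\end{theorem}

\begin{proof}
Choose $(H_l,\xi_l,\Phi_l,\Psi_l)$ as in (\ref{e_rep}) for $P_l$, and let
$H$, $\xi$, $\Phi$ and $\Psi$ be the tensor products of these data over
$l$. The dual of $D_1\uo\cdots\uo D_k$ is $D_1^*\oo\cdots\oo D_k^*$. By
Lemma \ref{l_tens}, $\Phi$ and $\Psi$ are completely positive on
$$\OMIN(C_1\oo\cdots\oo C_k)\quad\text{and}\quad
\OMIN\big((D_1\uo\cdots\uo D_k)^*\big),$$
respectively. Their ranges commute, because they do so in each factor.
The identity (\ref{e_rep}) for $P_1\otimes\cdots\otimes P_k$ holds when $v$
and $h$ are elementary tensors, and hence always. The last assertion now
follows from Lemma \ref{l_pos}.
\end{proof}

\begin{remark}
Each of the maps $\Phi$ and $\Psi$ in (\ref{e_rep}) extends to a
commutative C*-algebra, so each is given by integration against a
positive operator valued measure. If the two measures could be chosen to
commute, then $P$ would be entanglement breaking. Arveson's theorem,
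however, gives no control on the ranges of the extensions. The proof
above uses the extensions only to see that two operators are positive,
and it is these two operators that commute.
\end{remark}

\section{The free construction}

In this section we produce central maps of commuting type, and compare
the resulting sufficient condition with a necessary one.

Let $E$ be a Euclidean space with complexification $E_{\bb C}$, and let
$$\cl F(E)=\bb C\Omega\oplus\bigoplus_{m\ge1}E_{\bb C}^{\otimes m}$$
be the full Fock space, where $\Omega$ is a unit vector. For $\zeta\in E$,
the left and right creation operators are defined by
$\ell(\zeta)\Omega=r(\zeta)\Omega=\zeta$ and
$$\ell(\zeta)w=\zeta\otimes w,\qquad r(\zeta)w=w\otimes\zeta,\qquad
w\in E_{\bb C}^{\otimes m}.$$
They satisfy
$\ell(\zeta)^*\ell(\eta)=r(\zeta)^*r(\eta)=\langle\zeta,\eta\rangle I$. The
operators
$$s_\ell(\zeta)=\ell(\zeta)+\ell(\zeta)^*,\qquad
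s_r(\zeta)=r(\zeta)+r(\zeta)^*$$
form Voiculescu's left and right semicircular systems \cite{Vo}. We
recall their basic property.

\begin{lemma}\label{l_fock}
For $\zeta,\eta\in E$, the operators $s_\ell(\zeta)$ and $s_r(\eta)$ commute.
Moreover, $s_\ell(\zeta)\Omega=\zeta$ and $s_r(\eta)\Omega=\eta$.
\end{lemma}

\begin{proof}
The operators $\ell(\zeta)$ and $r(\eta)$ commute, and hence so do their
adjoints. The operators $\ell(\zeta)^*r(\eta)$ and $r(\eta)\ell(\zeta)^*$
agree on $E_{\bb C}^{\otimes m}$ for $m\ge1$, while they send $\Omega$ to
$\langle\zeta,\eta\rangle\Omega$ and $0$, respectively. Thus
$[\ell(\zeta)^*,r(\eta)]=\langle\zeta,\eta\rangle Q$, where $Q$ is the
projection onto $\bb C\Omega$. Since $\langle\zeta,\eta\rangle$ is real,
taking adjoints gives $[\ell(\zeta),r(\eta)^*]=-\langle\zeta,\eta\rangle Q$.
The four commutators therefore add up to zero. The last statement is
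clear.
\end{proof}

\begin{lemma}\label{l_cp}
Let $a:X\to E$ satisfy $\pi_2(a)\le1$. Then the maps
$$(t,x)\mapsto tI+\tfrac12 s_\ell(ax)\qquad\text{and}\qquad
(t,x)\mapsto tI+\tfrac12 s_r(ax)$$
are completely positive from $\OMIN(C_X)$ to $\cl B(\cl F(E))$.
\end{lemma}

\begin{proof}
We treat the first map, which we call $\Phi$; the proof for the second is
the same. Let $F=T\otimes e+\sum_i A_i\otimes x_i$ be a positive element of
$M_p(\OMIN(C_X))$, where $T,A_i\in M_p$ are hermitian and $x_i\in X$. Put
$A(x^*)=\sum_i x^*(x_i)A_i$. By (\ref{e_omin}),
$$-T\le A(x^*)\le T\qquad\text{whenever }\|x^*\|\le1.$$
In particular $T\ge0$. It suffices to prove that $\Phi^{(p)}(F)\ge0$ after
$T$ is replaced by $T+\varepsilon I$, for each $\varepsilon>0$. Conjugating
by $(T+\varepsilon I)^{-1/2}$, we may therefore assume that $T=I$. Then
$A(x^*)^2\le I$ whenever $\|x^*\|\le1$.

Let $(e_m)$ be an orthonormal basis of $E$, and define hermitian matrices
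$B_m=\sum_i\langle ax_i,e_m\rangle A_i$. With $\mu$ as in
(\ref{e_pietsch}), the real symmetric matrix with entries
$$g_{i,j}=\int x^*(x_i)x^*(x_j)\,d\mu(x^*)-\langle ax_i,ax_j\rangle$$
is positive semidefinite. Hence $\sum_{i,j}g_{i,j}A_iA_j\ge0$, which says
that
$$\sum_m B_m^2\le\int A(x^*)^2\,d\mu(x^*)\le I.$$
The operator $L=\sum_m B_m\otimes\ell(e_m)$ satisfies
$L^*L=\sum_m B_m^2\otimes I\le I$. It follows that
$\Phi^{(p)}(F)=I+\frac12(L+L^*)\ge0$.
\end{proof}

\begin{proposition}\label{p_free}
Let $a:X\to E$ and $b:Y^*\to E$ satisfy $\pi_2(a)\le1$ and $\pi_2(b)\le1$.
Define $\varphi:X\to Y$ by $y^*(\varphi x)=\frac14\langle ax,by^*\rangle$.
Then $1\oplus\varphi$ is of commuting type from $C_X$ to $C_Y$.
\end{proposition}

\begin{proof}
Set $\Phi(t,x)=tI+\frac12s_\ell(ax)$ and
$\Psi(t',y^*)=t'I+\frac12s_r(by^*)$. By Lemma \ref{l_cp}, these maps are
completely positive on $\OMIN(C_X)$ and $\OMIN(C_{Y^*})$, respectively. By
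Lemma \ref{l_fock}, their ranges commute and
$$\langle\Phi(t,x)\Psi(t',y^*)\Omega,\Omega\rangle
=\big\langle t'\Omega+\tfrac12by^*,\,t\Omega+\tfrac12ax\big\rangle
=tt'+y^*(\varphi x).$$
This is (\ref{e_rep}) with $\xi=\Omega$.
\end{proof}

We now come to the main result of this section. Part (ii) is due to
Aubrun and M\"uller-Hermes \cite{AM2,AM3}; we include a short proof along
their lines.

\begin{theorem}\label{t_central}
Let $\varphi:X\to Y$ be a linear map.
\begin{itemize}
\item[(i)] If $\gamma_2^*(\varphi)\le1/4$, then $1\oplus\varphi:C_X\to C_Y$ is
of commuting type, and hence entanglement annihilating.
\item[(ii)] If $1\oplus\varphi:C_X\to C_Y$ is entanglement annihilating, then
$\gamma_2^*(\varphi)\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Theorem \ref{t_kw} to $4\varphi$, and then use Proposition
\ref{p_free} and Theorem \ref{t_comm}.

(ii) Let $E$ be a Euclidean space of dimension $n$, let $\psi_1:E\to X$ and
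$\psi_2:Y\to E$ be contractions, and put $\theta=\psi_2\varphi\psi_1$. We
must show that $|\Tr\theta|\le1$. By Lemma \ref{l_basic}, $1\oplus\theta$ is
entanglement annihilating on the self-dual cone $C_E$.

For $G\in E^{\otimes k}$, let $\|G\|_2$ be the Euclidean norm of $G$, and let
$\|G\|_\epsilon$ be the maximum of
$\langle G,\zeta_1\otimes\cdots\otimes\zeta_k\rangle$ over unit vectors
$\zeta_l\in E$. The two tensors $\|G\|_\epsilon e^{\otimes k}\pm G$ lie in
$C_E^{\oo k}$. Their images under $(1\oplus\theta)^{\otimes k}$ lie in the
dual cone $C_E^{\uo k}$, and so
$$|\langle\theta^{\otimes k}G,G\rangle|\le\|G\|_\epsilon^2.$$
Replace $G$ by $(O_1\otimes\cdots\otimes O_k)G$, where the $O_l$ are
independent Haar distributed orthogonal maps. This does not change
$\|G\|_\epsilon$, and the mean of $O_l^{-1}\theta O_l$ is
$n^{-1}(\Tr\theta)\id$. Averaging, we obtain
\begin{equation}\label{e_avg}
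|\Tr\theta|^{k/2}\,n^{-k/2}\,\|G\|_2\le\|G\|_\epsilon.
\end{equation}

Now let $G$ be a standard Gaussian tensor. The number $n^{-k/2}\|G\|_2$ is
at least the mean absolute value of the entries of $G$, so its
expectation is at least $\sqrt{2/\pi}$. For unit vectors $\zeta_l$ and
$\zeta_l'$ we have
$$\|\zeta_1\otimes\cdots\otimes\zeta_k-\zeta_1'\otimes\cdots\otimes\zeta_k'\|_2^2
\le k\sum_l\|\zeta_l-\zeta_l'\|^2.$$
Let $g_1,\dots,g_k$ be independent standard Gaussian vectors in $E$. The
Sudakov--Fernique inequality, with the comparison process
$\sqrt k\sum_l\langle g_l,\zeta_l\rangle$, gives
$\bb E\|G\|_\epsilon\le k^{3/2}\sqrt n$. Taking expectations in
(\ref{e_avg}), we get $|\Tr\theta|^k\le\frac\pi2k^3n$ for every $k$. Hence
$|\Tr\theta|\le1$.
\end{proof}

\begin{remark}
The estimate for $L+L^*$ in Lemma \ref{l_cp} is the Khintchine inequality
for semicircular systems of Haagerup and Pisier \cite{HP}. The use of free
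generators to obtain maps on commutative algebras that decompose in
$\cl B(H)$, but not with the same bound in the algebra containing their
range, goes back to Haagerup \cite{Ha}. What is new here is the
combination of these ideas with Theorem \ref{t_comm}.
\end{remark}

\section{Cones that are not resilient}

In this section we solve the resilience problem and interpret the
solution in terms of no-signalling boxes. We begin with an explicit
example. Its first two parts do not depend on Theorem \ref{t_kw}.

\begin{theorem}\label{t_cube}
For $0\le\lambda\le1$, let $N_\lambda:C_{\ell_\infty^n}\to C_{\ell_\infty^n}$ be
given by $N_\lambda(t,x)=(t,\lambda x)$.
\begin{itemize}
\item[(i)] $N_\lambda$ is entanglement breaking if and only if
$\lambda\le1/n$.
\item[(ii)] $N_\lambda$ is entanglement annihilating if
$\lambda\le1/(4\sqrt n)$.
\item[(iii)] $N_\lambda$ is not entanglement annihilating if
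$\lambda>1/\sqrt n$.
\end{itemize}
Consequently, the cone over the $n$-dimensional cube is not resilient for
$n\ge17$.
\end{theorem}

\begin{proof}
The identity of an $n$-dimensional normed space has nuclear norm $n$, so
(i) follows from Lemma \ref{l_nuc}.

For (ii), define $a:\ell_\infty^n\to\ell_2^n$ and $b:\ell_1^n\to\ell_2^n$ by
$ax=4\lambda x$ and $by=y$. Since $16\lambda^2\le1/n$, the map $a$ satisfies
(\ref{e_pietsch}) for the uniform measure on the $n$ coordinate
functionals. The map $b$ satisfies (\ref{e_pietsch}), with equality, for
the uniform measure on $\{-1,1\}^n$. As
$\frac14\langle ax,by\rangle=\lambda\langle x,y\rangle$, Proposition
\ref{p_free} and Theorem \ref{t_comm} apply.

For (iii), note that $d(\ell_\infty^n)\le\sqrt n$. Hence
$\gamma_2^*(\lambda\id)\ge\lambda n/\sqrt n>1$, and we apply Theorem
\ref{t_central}(ii). Finally, $1/n<1/(4\sqrt n)$ when $n\ge17$.
\end{proof}

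For a general normed space, the gap between the two classes of central
maps is measured by the distance to Euclidean space.

\begin{theorem}\label{t_dist}
Let $X\ne\{0\}$, and let $\rho(X)$ be the supremum of $\|\varphi\|_N$ over all
$\varphi:X\to X$ such that $1\oplus\varphi$ is entanglement annihilating.
Then
$$\tfrac14d(X)\le\rho(X)\le d(X).$$
In particular, $C_X$ is not resilient if $d(X)>4$.
\end{theorem}

\begin{proof}
The norms $\gamma_2$ and $\gamma_2^*$ are dual to each other, so there is a
map $\varphi$ with $\gamma_2^*(\varphi)=1/4$ and $\Tr\varphi=d(X)/4$. By
Theorem \ref{t_central}(i), $\rho(X)\ge\|\varphi\|_N\ge d(X)/4$.

Every contraction $\psi$ on $X$ satisfies $\gamma_2(\psi)\le d(X)$. Thus
$\|\varphi\|_N\le d(X)\gamma_2^*(\varphi)$ for all $\varphi$, and the upper
bound follows from Theorem \ref{t_central}(ii). The last assertion follows
from Lemma \ref{l_nuc}.
\end{proof}

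By \cite{AM1}, $C_X$ is resilient when $d(X)=1$. Theorem \ref{t_dist} is a
converse to that result, up to the constant $4$.

A {\bf box} with $k$ parties and $n$ binary measurements is a family of
probability distributions $p(\,\cdot\,|\,i_1,\dots,i_k)$ on $\{-1,1\}^k$,
indexed by $(i_1,\dots,i_k)\in\{1,\dots,n\}^k$. It is {\bf no-signalling}
if, for each $l$, the joint distribution of the outputs other than the
$l$-th does not depend on $i_l$. It is {\bf local} if it is a convex
combination of deterministic boxes in which, for each $l$, the $l$-th
output depends only on $i_l$. For a {\bf visibility} $\lambda\in[0,1]$, let
$p_\lambda$ be the box obtained from $p$ by changing the sign of each output
independently with probability $(1-\lambda)/2$.

\begin{corollary}\label{c_box}
If $\lambda\le1/(4\sqrt n)$, then $p_\lambda$ is local for every
no-signalling box $p$ with $n$ binary measurements and any number of
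parties. If $\lambda>1/\sqrt n$, then there is such a box for which
$p_\lambda$ is not local.
\end{corollary}

\begin{proof}
Let $C=C_{\ell_\infty^n}$. The cone $C^*$ is generated by the functionals
$h_{i,\sigma}(t,x)=\frac12(t+\sigma x_i)$, where $1\le i\le n$ and
$\sigma=\pm1$. They identify $\bb R\oplus\ell_\infty^n$ with the space of real
arrays $q(\sigma|i)$ for which $q(1|i)+q(-1|i)$ does not depend on $i$.
Taking tensor powers, we see that the formula
$$p(\sigma_1,\dots,\sigma_k|i_1,\dots,i_k)
=(h_{i_1,\sigma_1}\otimes\cdots\otimes h_{i_k,\sigma_k})(f)$$
identifies the no-signalling boxes $p$ with the elements $f$ of a base of
$C^{\oo k}$. The extreme rays of $C$ are spanned by the vectors $(1,x)$ with
$x\in\{-1,1\}^n$, so $p$ is local exactly when $f\in C^{\uo k}$. The box
$p_\lambda$ corresponds to $N_\lambda^{\otimes k}f$. Both claims now follow
from Theorem \ref{t_cube}.
\end{proof}

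\begin{remark}
Theorem \ref{t_cube}(i) says that the $n$ noisy measurements of a single
party can be performed jointly only when $\lambda\le1/n$. For
$1/n<\lambda\le1/(4\sqrt n)$ they are therefore incompatible, and yet no
number of parties using them can violate a Bell inequality. Pl\'avala,
G\"uhne and Quintino \cite{PGQ} have shown that this cannot happen for
measurements on a qubit.
\end{remark}

\section{Tensor powers of cones}

In this section we give a criterion for the failure of resilience that
applies to arbitrary cones, and we show that it is amplified by tensor
products.

For a real $N\times N$ matrix $M$, we write $\gamma_2(M)$ for its norm as a
map from $\ell_1^N$ to $\ell_\infty^N$. This is the least $c$ such that
$M_{j,i}=\langle\zeta_i,\eta_j\rangle$ for some Euclidean vectors with
$\|\zeta_i\|\le1$ and $\|\eta_j\|\le c$. It is known that
\begin{equation}\label{e_mult}
\gamma_2(M\otimes M')=\gamma_2(M)\gamma_2(M');
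\end{equation}
see \cite{LSS}. By Tsirelson's theorem \cite{Ts}, the matrices with
$\gamma_2(M)\le1$ are the quantum correlation matrices. This explains the
following terminology.

\begin{definition}\label{d_tau}
The \emph{Tsirelson constant} $\tau(C)$ of a cone $C\subseteq V$ is the
supremum of $\gamma_2\big((g_j(y_i))_{j,i=1}^N\big)$ over all $N\in\bb N$, all
$x,y_1,\dots,y_N\in V$ and all $u,g_1,\dots,g_N\in V^*$ such that
$$x\pm y_i\in C,\qquad u\pm g_j\in C^*,\qquad u(x)=1.$$
\end{definition}

Taking $N=1$, $y_1=x$ and $g_1=u$ shows that $\tau(C)\ge1$.

\begin{theorem}\label{t_tau}
If $\tau(C)>4$, then $C$ is not resilient.
\end{theorem}

\begin{proof}
Choose data as in Definition \ref{d_tau} such that $M=(g_j(y_i))_{j,i}$
satisfies $\gamma_2(M)>4$. Define positive maps $\alpha:C_{\ell_1^N}\to C$ and
$\beta:C\to C_{\ell_\infty^N}$ by
$$\alpha(t,c)=tx+\sum_i c_iy_i,\qquad\beta(v)=\big(u(v),(g_j(v))_j\big).$$
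The diagonal blocks of $\beta\alpha$ are $1$ and $M$. By duality, there is a
map $\varphi:\ell_\infty^N\to\ell_1^N$ with $\gamma_2^*(\varphi)=1/4$ and
$\Tr(\varphi M)<-1$. The map $P=\alpha(1\oplus\varphi)\beta$ is entanglement
annihilating by Theorem \ref{t_central} and Lemma \ref{l_basic}(i). Since
$$\Tr P=\Tr\big((1\oplus\varphi)\beta\alpha\big)=1+\Tr(\varphi M)<0,$$
Lemma \ref{l_basic}(ii) shows that $P$ is not entanglement breaking.
\end{proof}

\begin{lemma}\label{l_tau}
\begin{itemize}
\item[(i)] If $C_0$ is a retract of $C$, then $\tau(C_0)\le\tau(C)$.
\item[(ii)] If $D$ is a cone with
$C_1\uo\cdots\uo C_m\subseteq D\subseteq C_1\oo\cdots\oo C_m$, then
$\tau(D)\ge\tau(C_1)\cdots\tau(C_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply $\alpha$ to the vectors and compose the functionals with
$\beta$. This does not change the matrix.

For (ii), suppose that $x^l\pm y^l\in C_l$ for each $l$. Then
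$$x^1\otimes\cdots\otimes x^m\pm y^1\otimes\cdots\otimes y^m$$
is the average of the tensors $\bigotimes_l(x^l+\sigma_ly^l)$ over all signs
with $\sigma_1\cdots\sigma_m=\pm1$. Hence it lies in $D$. The same argument
applies to functionals, because $C_1^*\uo\cdots\uo C_m^*\subseteq D^*$. Thus
tensor products of admissible data for the cones $C_l$ are admissible for
$D$, and the claim follows from (\ref{e_mult}).
\end{proof}

In the next proof, the reduction from polytopes to polygons is taken from
Aubrun, Lami and Palazuelos \cite{ALP}.

\begin{proposition}\label{p_tau}
\begin{itemize}
\item[(i)] $\tau(C_X)\ge d(X)$.
\item[(ii)] If $C$ is polyhedral and not simplicial, then $\tau(C)>1$.
\item[(iii)] If $n\ge2$ and $C$ is $C_{\ell_2^n}$ or the cone $M_n^+$ of
positive semidefinite matrices, then $\tau(C\oo C)>1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $0<\varepsilon<1$, and let $(y_i)$ and $(g_j)$ be finite
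$\varepsilon$-nets, of the same length, in the unit spheres of $X$ and $X^*$.
Together with $x=(1,0)$ and $u=(1,0)$ they are admissible. So
$g_j(y_i)=\langle\zeta_i,\eta_j\rangle$, where $\|\zeta_i\|\le1$ and
$\|\eta_j\|\le c$ for some finite $c\le\tau(C_X)$. The formula
$$|y|=\inf\Big\{\Big\|\sum_i c_i\zeta_i\Big\|:y=\sum_i c_iy_i\Big\}$$
defines a Euclidean seminorm on $X$ with $|y_i|\le1$ and
$|g_j(y)|\le c|y|$. By the choice of the nets,
$$c^{-1}(1-\varepsilon)\|y\|\le|y|\le(1-\varepsilon)^{-1}\|y\|.$$
Hence $d(X)\le(1-\varepsilon)^{-2}\tau(C_X)$.

(ii) We first note that a facet $F=C\cap\ker h$, where $h\in C^*$, is a
retract of $C$. Indeed, let $\pi$ be a linear projection onto $\ker h$, and
let $w$ be a relative interior point of $F$. The map
$v\mapsto\pi(v)+Rh(v)w$ fixes $F$, and for large $R$ it sends each of the
finitely many extreme rays of $C$ into $F$.

Let $C_0$ be a non-simplicial retract of $C$ of least dimension. It is
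polyhedral. Since duals of retracts are retracts of the dual, all facets
of $C_0$ and of $C_0^*$ are simplicial. A base of $C_0$ is thus a polytope
that is both simple and simplicial. Such a polytope is a simplex or a
polygon \cite[\S12]{Br}. By Lemma \ref{l_tau}(i), we may therefore assume
that $C$ is the cone over a polygon with at least four vertices.

Let $v_1,v_2,\dots$ span the extreme rays of $C$, indexed cyclically. For
$i=1,\dots,4$, let $h_i\in C^*$ be a non-zero functional that vanishes on
$v_i$ and $v_{i+1}$. The diagonals of a convex quadrilateral meet, so after
rescaling by positive numbers we have
$$v_1+v_3=v_2+v_4=x,\qquad h_1+h_3=h_2+h_4=u,\qquad u(x)=1.$$
Put $y_1=v_1-v_3$, $y_2=v_2-v_4$, $g_1=h_3-h_1$ and $g_2=h_4-h_2$. These data
are admissible, and
\begin{align*}
g_1(y_1)&=1-2h_1(v_1)-2h_3(v_3)=1,\\
g_1(y_2)&=1-2h_1(v_2)-2h_3(v_4)=1,\\
g_2(y_2)&=1-2h_2(v_2)-2h_4(v_4)=1,\\
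g_2(y_1)&=1-2h_2(v_1)-2h_4(v_3)<1.
\end{align*}
Suppose that $g_j(y_i)=\langle\zeta_i,\eta_j\rangle$ with vectors of norm at
most one. The first three lines force $\zeta_1=\eta_1=\zeta_2=\eta_2$ to be a
unit vector, and this contradicts the fourth. Hence $\tau(C)>1$.

(iii) The cone $L=C_{\ell_2^2}$ is a retract of $C_{\ell_2^n}$. It is also a
retract of $M_n^+$, being isomorphic to the cone of real positive
semidefinite $2\times2$ matrices. So $L\oo L$ is a retract of $C\oo C$. Let
$e,e_1,e_2$ be the standard basis of $\bb R\oplus\ell_2^2$, and put
$$\alpha(t,c)=t\,e\otimes e+c_1\,e_1\otimes e_1+c_2\,e_2\otimes e_2.$$
By the Cauchy--Schwarz inequality, $\alpha:C_{\ell_\infty^2}\to L\oo L$ is
positive. The map that reads off these three coefficients is a left
inverse of $\alpha$. It is positive, because $L$ is self-dual and
$e\otimes e\pm e_i\otimes e_i\in L\uo L$. Thus the cone over a square is a
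retract of $C\oo C$, and (ii) applies.
\end{proof}

\begin{theorem}\label{t_powers}
Let $C$ be a polyhedral cone, a cone over a normed space, or a cone
$M_n^+$. The following are equivalent:
\begin{itemize}
\item[(i)] $C$ is simplicial;
\item[(ii)] $C^{\oo m}$ is resilient for infinitely many $m$;
\item[(iii)] $C^{\uo m}$ is resilient for infinitely many $m$.
\end{itemize}
\end{theorem}

\begin{proof}
The tensor powers of a simplicial cone are simplicial, so (i) implies
(ii) and (iii).

Suppose that $C$ is not simplicial. Then $\tau(C\oo C)>1$. This is
Proposition \ref{p_tau}(iii) if $C$ is a Lorentz cone or $M_n^+$. In the
remaining cases $\tau(C)>1$ by parts (i) and (ii) of that proposition, and
we use Lemma \ref{l_tau}(ii). The same lemma now gives
$$\tau(C^{\oo m})\ge\tau(C\oo C)^{\lfloor m/2\rfloor}>4$$
for all large $m$. By Theorem \ref{t_tau}, (ii) fails. The cone $C^*$ is
also non-simplicial and of one of the listed kinds, and $C^{\uo m}$ is the
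dual of $(C^*)^{\oo m}$. By Lemma \ref{l_basic}(iii), (iii) fails as well.
\end{proof}

\begin{remark}
Lorentz cones are resilient, so Theorem \ref{t_powers} shows that neither
$\uo$ nor $\oo$ preserves resilience. For the cone over a square we have
$\tau\ge d(\ell_\infty^2)=\sqrt2$, and $(\sqrt2)^5>4$. Hence, for five parties
with two binary measurements each, no cone lying between the local and the
no-signalling cones is resilient.
\end{remark}

\section{The positive semidefinite cone}

In this section we determine how close our examples come to the original
quantum problem. On the one hand, cones that arise naturally in quantum
information theory do fail to be resilient.

\begin{corollary}\label{c_sep}
Let $n=256$. The cone $M_n^+\uo M_n^+$ of separable operators and the cone
$M_n^+\oo M_n^+$ of block-positive operators are not resilient.
\end{corollary}

\begin{proof}
The Jordan--Wigner construction gives pairwise anticommuting hermitian
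unitaries $U_1,\dots,U_{17}$ in $M_{256}$. If $\tr$ is the normalized trace,
then $\tr U_i=0$ and $\tr(U_iU_j)=\delta_{i,j}$. Put
$$\alpha(t,x)=tI+\sum_i x_i\,U_i\otimes U_i,\qquad
\beta(Z)=\Big(\tr Z,\big(\tr(Z(U_i\otimes U_i))\big)_i\Big),$$
so that $\beta\alpha=\id$. For real numbers $c_i$ we have
$(\sum_i c_iU_i)^2=\sum_i c_i^2I$. Hence $\sum_i f(U_i)^2\le1$ for every state
$f$ on $M_n$, and so $\alpha$ maps $C_{\ell_\infty^{17}}$ into $M_n^+\oo M_n^+$.
The operators $I\pm U_i\otimes U_i$ are separable, so $\beta$ is positive.

Thus $C_{\ell_\infty^{17}}$ is a retract of the block-positive cone, which is
the dual of the separable cone. Now apply Theorem \ref{t_cube} and Lemma
\ref{l_basic}(iii).
\end{proof}

On the other hand, a map of commuting type destroys all entanglement with
a quantum system.

\begin{proposition}\label{p_psd}
Let $P:C\to D$ be of commuting type. Then
$$(\id\otimes P)(M_p^+\oo C)\subseteq M_p^+\uo D\qquad\text{for all }p\in\bb N.$$
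If $C$ or $D$ is a cone $M_p^+$, then $P$ is entanglement breaking.
\end{proposition}

\begin{proof}
We identify $M_p^+$ with its dual by means of the trace. Let
$$F=\sum_i A_i\otimes v_i\in M_p^+\oo C,\qquad
G=\sum_j B_j\otimes h_j\in M_p^+\oo D^*.$$
By (\ref{e_omin}), $F$ is positive in $M_p(\OMIN(C))$, and
$\sum_j B_j^{\rm t}\otimes h_j$ is positive in $M_p(\OMIN(D^*))$. With $\Phi$,
$\Psi$ and $\xi$ as in (\ref{e_rep}), the operators
$$F'=\sum_i A_i\otimes I\otimes\Phi(v_i),\qquad
G'=\sum_j I\otimes B_j^{\rm t}\otimes\Psi(h_j)$$
are therefore positive, and they commute. Let $\zeta=\sum_m e_m\otimes e_m$,
where $(e_m)$ is the standard basis of $\bb C^p$. Then
$$\sum_{i,j}\Tr(A_iB_j)\,h_j(Pv_i)
=\langle F'G'(\zeta\otimes\xi),\zeta\otimes\xi\rangle\ge0.$$
The left hand side is the pairing of $(\id\otimes P)F$ with $G$, so the
first claim follows.

Suppose that $C=M_p^+$. Let $F=\sum_i A_i\otimes A_i$, where $(A_i)$ is an
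orthonormal basis of the hermitian matrices. Its pairing with $A\otimes B$
is $\Tr(AB)$, so $F\in M_p^+\oo M_p^+$. Hence
$(\id\otimes P)F=\sum_j R_j\otimes w_j$ with $R_j\ge0$ and $w_j\in D$. This
means that $P(A)=\sum_j\Tr(R_jA)w_j$, so $P$ is entanglement breaking. If
$D=M_p^+$, apply this to the adjoint of $P$, using Lemma \ref{l_pos}.
\end{proof}

\begin{remark}
The resilience of $M_n^+$ is not decided by our results, and Proposition
\ref{p_psd} shows that a counterexample cannot be of commuting type. Our
results do show that a proof of the resilience of $M_n^+$ cannot extend to
all cones, or even to the cone of separable operators. We also do not know
whether the constant $1/4$ in Theorem \ref{t_central}(i) can be replaced by
$1$ if one asks only for entanglement annihilation. If it can, then the
proof of Theorem \ref{t_dist} shows that the Lorentz cones are the only
resilient cones over normed spaces.
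\end{remark}

\end{document}
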